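\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sampling Latin Rectangles up to the Last $O(n^{2/3})$ Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k\times n$ Latin rectangle is a list of $k$ permutations of $[n]$, no two of which agree in any position. Generating one uniformly at random is a classical problem. McKay and Wormald gave a polynomial-time algorithm for $k=o(n^{1/3})$ in 1991, and to our knowledge none was known for $k\ge cn$ with any constant $c>0$.

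We give a polynomial-time sampler, with exponentially small error, for all $k\le n-O(n^{2/3})$. In the same range we approximate the number of Latin rectangles in polynomial time.

The proof adapts the pairwise dependency criterion that Chen, Chen, Chen, Yin, and Zhang introduced for the hardcore model. Moves in different rows obstruct each other only by claiming the same column--symbol pair. Their dependency matrix is therefore close to the negative adjacency matrix of a line graph, and it lowers the spectral gap by only an additive constant. We show that the gap of a single row exceeds this constant by combining canonical paths with the Markov type inequality.
\end{abstract}

\section{Introduction}

A $k\times n$ \emph{Latin rectangle} is a tuple $L=(\pi_1,\dots,\pi_k)$ of bijections from $n$ \emph{columns} to $n$ \emph{symbols} such that $\pi_i(x)\ne\pi_j(x)$ for all $i\ne j$ and all columns $x$. Equivalently, it is a list of $k$ disjoint perfect matchings of $K_{n,n}$. We write $\Omega_k$ for the set of these rectangles and $\mu=\mu_k$ for the uniform distribution on it. The case $k=n$ gives Latin squares.

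Sampling from $\mu_k$ is a long-standing problem. McKay and Wormald \cite{MW91} gave an exact polynomial-time sampler for $k=o(n^{1/3})$. Jacobson and Matthews \cite{JM96} and Pittenger \cite{Pit97} constructed ergodic Markov chains on Latin squares, for which we know of no polynomial mixing bound. One can choose the rows one at a time using \cite{JSV04}, but this is biased, because different rectangles have different numbers of extensions. For counting, Godsil and McKay \cite{GM90} found an asymptotic formula for $k=o(n^{6/7})$. We recall a 2026 preprint of E.~Li that extends it to $k=o(n)$.

A Latin rectangle is also a proper edge coloring of $K_{k,n}$ with exactly $\Delta=n$ colors. Samplers for edge colorings need spare colors at every vertex; for example, \cite{WZZ24,Haq26} use about $2\Delta$ colors. In a Latin rectangle no row has a spare color.

We show that all but a vanishing fraction of the rows can be sampled efficiently. Throughout, $C_0$ is a sufficiently large absolute constant.

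\begin{theorem}\label{thm:sample}
There is a randomized algorithm that, given $1\le k\le n-C_0n^{2/3}$, outputs a $k\times n$ Latin rectangle whose law is within total variation distance $e^{-n}$ of uniform. It uses $O(n^{14/3}\log^2n)$ operations in expectation.
\end{theorem}

\begin{theorem}\label{thm:count}
For $1\le k\le n-C_0n^{2/3}$ and $e^{-n/3}\le\varepsilon<1$, one can estimate $|\Omega_k|$ within a factor $1\pm\varepsilon$, with probability at least $3/4$, in expected time polynomial in $n$ and $1/\varepsilon$.
\end{theorem}

Both results follow from the analysis of a local Markov chain, which we now define. Let $R(L)\subseteq K_{n,n}$ be the graph of column--symbol pairs that $L$ does not use, and put
\[
D=n-k+1,\qquad G_i(L)=R(L)\cup\pi_i .
\]
The graph $G_i(L)$ is $D$-regular and depends only on the rows other than $i$. Given those rows, $\pi_i$ is a uniform perfect matching of $G_i(L)$.

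For $G\subseteq K_{n,n}$ and any bijection $\pi$, let $G^\pi$ be the digraph on the columns with an arc $x\to y$ whenever $(x,\pi(y))\in G$. A \emph{$j$-cycle} is a sequence $\gamma=(x_0,\dots,x_{j-1})$ of distinct columns with $x_0\to x_1\to\dots\to x_{j-1}\to x_0$. We call $x_0$ its root, and regard cycles with different roots as different. The bijection $\gamma\pi$ sends $x_h$ to $\pi(x_{h+1})$, with indices modulo $j$, and agrees with $\pi$ elsewhere.

\begin{definition}[Cycle dynamics]
Fix $t=101$. A \emph{move} of $L$ in row $i$ is a $j$-cycle $\gamma$ of $G_i(L)^{\pi_i}$ with $t\le j\le2t$. It replaces $\pi_i$ by $\gamma\pi_i$, giving a rectangle $\gamma L$, and it \emph{claims} the $j$ edges $N(\gamma)=\gamma\pi_i\setminus\pi_i\subseteq R(L)$. The \emph{cycle dynamics} performs each move at rate $w_\gamma=nD^{1-j}$.
\end{definition}

The reversed cycle $\gamma^{-1}$ undoes $\gamma$ and has the same rate, so the chain is reversible for $\mu$. To simulate it, make proposals at rate $\Lambda=(t+1)kn^2$. In each proposal, choose $i$, $j$ and $x_0$ uniformly, take $j-1$ random steps in $G_i(L)^{\pi_i}$, and accept if the result is a $j$-cycle. A proposal takes $O(1)$ operations, and each row moves at total rate at most $\Lambda/k$. We write
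\[
\nabla_\gamma f(L)=f(\gamma L)-f(L),\qquad Hf=-\sum_\gamma w_\gamma\nabla_\gamma f,\qquad
\EE(f)=\langle f,Hf\rangle_\mu=\tfrac12\,\E_\mu\sum_\gamma w_\gamma(\nabla_\gamma f)^2 .
\]

\begin{theorem}\label{thm:mixing}
There is an absolute constant $C$ such that, for $1\le k\le n-C_0n^{2/3}$ and $f:\Omega_k\to\mathbb R$,
\[
\Var_\mu f\le \frac{Cn}{D^{3/2}}\,\EE(f)+e^{-n\log^2n}\norm f_\infty^2 .
\]
Moreover, if the initial law has density at most $e^{n\log^2n}$ with respect to $\mu$, then at time $Cn^2D^{-3/2}\log^2n$ the cycle dynamics is within total variation distance $e^{-n\log^2n}$ of $\mu$.
\end{theorem}

\begin{remark}
We do not reach Latin squares, and we do not prove mixing from a worst-case initial state. The constants are very large and have not been optimized.
\end{remark}

\subsection{A dependency criterion for rows}

Chen, Chen, Chen, Yin, and Zhang \cite{CCCYZ25} study distributions on downward closed families. They prove a Poincar\'e inequality from the local condition $M_S\preceq I+(1-\delta)\diag(r_S)^{-1}$. Here $r_S$ lists the rates at which elements are added to $S$, and $M_S$ records how two additions interfere. For matchings, $-M_S$ is the adjacency matrix of a line graph. Its least eigenvalue is bounded however large the degrees are. This criterion, together with the line graph bound, is the idea on which we build.

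Their theorem does not apply directly. Viewed as matchings in a $3$-uniform hypergraph, partial Latin rectangles satisfy their condition at activities below $1/2$, whereas full rows correspond to infinite activity. We therefore keep the rows full and measure only the dependency between different rows.

\begin{definition}[Pairwise dependency matrix]
For $L\in\Omega_k$, the matrix $M_L$ is indexed by the moves of $L$. Its entry $M_L(\gamma,\delta)$ is $-1$ if $\gamma$ and $\delta$ lie in different rows and $N(\gamma)\cap N(\delta)\ne\varnothing$, and is $0$ otherwise.
\end{definition}

For moves in different rows, this entry equals $\frac{\mu(\gamma\delta L)\mu(L)}{\mu(\gamma L)\mu(\delta L)}-1$, as in \cite{CCCYZ25}. The \emph{row chain} on a $D$-regular graph $G$ is the chain on perfect matchings $\pi$ of $G$ that applies each $j$-cycle of $G^\pi$, for $t\le j\le 2t$, at rate $nD^{1-j}$.

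\begin{theorem}[Dependency criterion]\label{thm:criterion}
Let $\alpha,\kappa>0$ and $\BB\subseteq\Omega_k$. Suppose that for every $L\notin\BB$, the row chain on each $G_i(L)$ has spectral gap at least $\alpha$, and $M_L\preceq\kappa\,\diag(w)^{-1}$. Then for every $f$,
\[
\E_\mu(Hf)^2\ge(\alpha-2\kappa)\,\EE(f)-(2\alpha\Lambda+4\Lambda^2)\,\mu(\BB)\norm f_\infty^2 .
\]
\end{theorem}

Our proof uses the discrete Bochner identity of Boudou, Caputo, Dai Pra, and Posta \cite{BCDP06}. G\"obel et al.\ \cite{GJM26} showed that this identity gives a short route to the hardcore result of \cite{CCCYZ25}. Bochner arguments have since been applied to vertex colorings \cite{CL26,LO26}.

\subsection{Proof outline}

Let $A_G$ be the biadjacency matrix of $G$ and $J$ the all-ones matrix. Call a $d$-regular graph $G\subseteq K_{n,n}$ an \emph{expander} if
\[
d\ge n^{2/3}\qquad\text{and}\qquad \norm{A_G-\tfrac dnJ}\le2n^{3/5}.
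\]
From now on, $\BB$ is the set of $L\in\Omega_k$ with $\norm{A_{R(L)}-\frac{n-k}nJ}>n^{3/5}$. For $k\le n-C_0n^{2/3}$ and $L\notin\BB$, the graphs $R(L)$ and $G_i(L)$ are all expanders. The proof has four ingredients.

\begin{lemma}[Typical rectangles]\label{lem:bad}
For every $k$ we have $\mu_k(\BB)\le\beta:=\exp(-n^{1.15})$.
\end{lemma}

\begin{lemma}[Bounded dependency]\label{lem:dependency}
There is an absolute constant $\kappa$ such that $M_L\preceq\kappa\,\diag(w)^{-1}$ whenever all the graphs $G_i(L)$ are expanders.
\end{lemma}

\begin{theorem}[Relaxation of one row]\label{thm:row}
There is an absolute constant $c_0\in(0,1)$ such that the row chain on any $D$-regular expander has spectral gap at least $c_0D^{3/2}/n$.
\end{theorem}

The usual canonical paths give a gap of order $D/n$, which does not exceed $\kappa$. Theorem~\ref{thm:row} gains a factor $\sqrt D$, and this is the source of the exponent $2/3$.

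The criterion shows that the Dirichlet form decays quickly. It cannot exclude a partition of $\Omega_k$ into parts that hardly communicate. A very crude inequality is enough to exclude this.

\begin{lemma}[A priori inequality]\label{lem:crude}
For $1\le k\le n-C_0n^{2/3}$ and every $f$,
\[
\Var_\mu f\le e^{20n\log^2n}\big(\EE(f)+\beta\norm f_\infty^2\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Put $\alpha=c_0D^{3/2}/n$, and take $C_0$ so large that $\alpha\ge\max\{4\kappa,2\}$. Theorems~\ref{thm:criterion} and~\ref{thm:row} and Lemmas~\ref{lem:bad} and~\ref{lem:dependency} give
\[
\E_\mu(Hf)^2\ge\tfrac\alpha2\,\EE(f)-n^7\beta\norm f_\infty^2 .
\]
Let $\norm f_\infty\le1$ and $f_\tau=e^{-\tau H}f$, so that $\norm{f_\tau}_\infty\le1$. Since $\frac{d}{d\tau}\EE(f_\tau)=-2\E_\mu(Hf_\tau)^2$, we get
\begin{equation}\label{eq:decay}
\EE(f_\tau)\le e^{-\alpha\tau}\EE(f)+n^7\beta .
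\end{equation}
Take $T=30\alpha^{-1}n\log^2n$. By Lemma~\ref{lem:crude}, \eqref{eq:decay} and $\EE(f)\le2\Lambda$,
\begin{equation}\label{eq:var}
\Var_\mu f_T\le e^{-8n\log^2n}.
\end{equation}
The first claim follows from \eqref{eq:decay}, \eqref{eq:var} and the identity $\Var_\mu f=2\int_0^T\EE(f_\tau)\,d\tau+\Var_\mu f_T$.

If the initial density is $h$, then the density at time $T$ is $e^{-TH}h$. By \eqref{eq:var} and Cauchy--Schwarz, the distance to $\mu$ is at most $\norm h_\infty e^{-4n\log^2n}$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Start from the empty rectangle. For $j=1,\dots,k$, append any perfect matching of the regular graph $R(L)$ as row $j$. Then run the cycle dynamics on $\Omega_j$ for the time given in Theorem~\ref{thm:mixing}.

If $L\sim\mu_{j-1}$, the extended rectangle has density at most $|\Omega_j|/|\Omega_{j-1}|\le n!$ with respect to $\mu_j$. So each stage adds at most $e^{-n\log^2n}$ to the total variation error. The expected number of proposals is
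\[
O\Big(\sum_{D\ge n^{2/3}}n^3\cdot n^2D^{-3/2}\log^2n\Big)=O(n^{14/3}\log^2n),
\]
which dominates the cost of finding the matchings.
\end{proof}

Annealing with an inequality like that of Theorem~\ref{thm:mixing}, known as a weak Poincar\'e inequality, also appears in \cite{HMRW24}.

\section{Preliminaries}

The letter $C$ and the $O(\cdot)$ notation denote absolute constants that do not depend on $C_0$. The hypothesis $1\le k\le n-C_0n^{2/3}$ forces $n\ge C_0^3$, so we assume throughout that $n$ is large.

\subsection{Permanents and typical rectangles}

Let $\per(G)$ be the number of perfect matchings of a $d$-regular graph $G\subseteq K_{n,n}$. The Egorychev--Falikman theorem and Br\`egman's theorem (see \cite{vLW}) state that $n!\,(d/n)^n\le\per(G)\le(d!)^{n/d}$. Hence
\begin{equation}\label{eq:per}
(d/e)^n\le\per(G)\le(d/e)^n\,n^{2n/d}.
\end{equation}
The following transfer from independent edges is in the spirit of Kwan and Sudakov \cite{KS18}.

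\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Fix an $(n-k)$-regular graph $R$. Applying \eqref{eq:per} row by row, at most $(k!/e^k)^ne^{Cn\log^2n}$ rectangles have $R(L)=R$, while $|\Omega_k|\ge\big(n!/((n-k)!\,e^k)\big)^n$. Therefore
\[
\mu\big(R(L)=R\big)\le e^{Cn\log^2n}\binom nk^{-n}.
\]
Let $p=(n-k)/n$, and let $B$ be an $n\times n$ matrix of independent Bernoulli$(p)$ entries. The mode of a binomial variable with $n$ trials has probability at least $1/(n+1)$. So $\binom nk^{-n}\le(n+1)^n\Pr[B=A_R]$.

For unit vectors $u$ and $v$, Hoeffding's inequality gives $\Pr[u^\top(B-pJ)v>\theta]\le e^{-2\theta^2}$. A union bound over two $\frac14$-nets of size $9^n$ yields
\[
\Pr\big[\norm{B-pJ}>n^{3/5}\big]\le81^ne^{-n^{1.2}/2}.
\]
The lemma follows by summing over $R$.
\end{proof}

\subsection{Walks in expanders}

\begin{lemma}\label{lem:walks}
Let $G$ be a $D$-regular expander, $\pi$ any bijection, and $W$ the transition matrix of simple random walk on $G^\pi$.
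\begin{enumerate}
\item All entries of $W^u$ are at most $1/D$ for $u\ge1$, and equal $(1\pm n^{-2})/n$ for $u\ge50$. In particular, if $u,v\ge1$ and $u+v\ge t-2$, then an entry of $W^u$ times an entry of $W^v$ is at most $2/(nD)$.
\item Let $j\in\{t-1,t\}$, let $x,y$ be columns (possibly equal), and let $X$ be a set of columns. The number of walks of length $j$ from $x$ to $y$ whose inner vertices are distinct and avoid $X\cup\{x,y\}$ is
\[
\Big(1+O\Big(\frac{|X|+1}D\Big)\Big)\frac{D^j}n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $W$ is doubly stochastic, has entries at most $1/D$, and satisfies $\norm{W-J/n}\le2n^{-1/15}$. Since $W^u-J/n=(W-J/n)^u$, the first part follows.

For the second part, give each walk weight $D^{-j}$. The total weight is $(1\pm n^{-2})/n$. By the first part, the walks that visit a given column at a given inner time have weight at most $2/(nD)$. The walks that are at the same column at inner times $u<v$ have weight
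\[
\sum_zW^u(x,z)W^{v-u}(z,z)W^{j-v}(z,y)\le\max_zW^{v-u}(z,z)\cdot W^{j-v+u}(x,y)\le\frac2{nD}.
\]
Subtracting these exceptions proves the claim.
\end{proof}

\section{Relaxation of a Single Row}

We prove Theorem~\ref{thm:row}. Fix a $D$-regular expander $G$, and put $Z=\per(G)$ and $\ell=\lfloor\sqrt D\rfloor$. Let $f$ be a function on the perfect matchings of $G$. Its Dirichlet form for the row chain is
\[
\EE_G(f)=\frac1{2Z}\sum_\sigma\sum_\gamma w_\gamma\big(f(\gamma\sigma)-f(\sigma)\big)^2 .
\]

\subsection{Counting extensions}

Let $S$ be a set of column--symbol pairs, not necessarily edges of $G$. Let $Z(S)$ count the bijections that contain $S$ and whose other pairs are all edges of $G$. Thus $Z(\varnothing)=Z$, and $Z(S)=0$ unless $S$ is a partial bijection.

\begin{lemma}\label{lem:extend}
If $S\cup\{(x,s)\}$ is a partial bijection, $(x,s)\notin S$ and $|S|\le\ell$, then
\[
Z\big(S\cup\{(x,s)\}\big)=\Big(1+O\Big(\frac{|S|+1}D\Big)\Big)\frac{Z(S)}D .
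\]
Consequently, $Z(S)\le CZD^{-|S|}$ whenever $|S|\le\ell+1$.
\end{lemma}

\begin{proof}
Write $Z'=Z(S\cup\{(x,s)\})$. Consider the pairs $(\pi,\gamma)$ in which $\pi$ is counted by $Z'$ and $\gamma=(x,x_1,\dots,x_{t-1})$ is a $t$-cycle of $G^\pi$ that avoids the columns of $S$.

Then $\sigma=\gamma\pi$ is counted by $Z(S)$ and has $\sigma(x)\ne s$. Also, $x_{t-1}\to\dots\to x_1\to x$ is a path in $G^\sigma$ from $\sigma^{-1}(s)$ to $x$ that avoids the columns of $S$. Conversely, every such $\sigma$ and path come from exactly one pair.

Lemma~\ref{lem:walks} counts both the cycles and the paths, and gives
\[
Z'=\Big(1+O\Big(\frac{|S|+1}D\Big)\Big)\frac{Z(S)-\mathbf 1[(x,s)\in G]\,Z'}D .
\]
This proves the first claim. Iterating it proves the second, since $(\ell+1)^2=O(D)$.
\end{proof}

\subsection{The hole walk}

A \emph{hole state} is a pair $\eta=(\pi,x)$, where $\pi$ is a bijection with $(c,\pi(c))\in G$ for all columns $c\ne x$. The \emph{hole walk} chooses a uniform out-neighbor $y$ of $x$ in $G^\pi$, exchanges the symbols of $x$ and $y$, and makes $y$ the hole. If $y=x$, it stays put. This is the sliding move of Broder's chain; see \cite{JS89}. Its transition matrix $P$ is symmetric.

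Let $\CC(\eta)$ be the set of $t$-cycles of $G^\pi$ rooted at $x$. For each $\gamma\in\CC(\eta)$, the bijection $\gamma\pi$ is a perfect matching of $G$. Lemma~\ref{lem:walks} gives two facts:
\begin{itemize}
\item $|\CC(\eta)|\ge D^t/(2n)$.
\item Only an $O(1/D)$ fraction of $\CC(\eta)$ meets any given set of at most $t$ columns other than $x$.
\end{itemize}
Let $F(\eta)$ and $V(\eta)$ be the mean and the variance of $f(\gamma\pi)$ for uniform $\gamma\in\CC(\eta)$. Put
\[
Q_u=\frac DZ\sum_{\eta,\eta'}P^u(\eta,\eta')\big(F(\eta)-F(\eta')\big)^2 .
\]
Since $1-\lambda^u\le u(1-\lambda)$ on $[-1,1]$, the spectral theorem gives
\begin{equation}\label{eq:type}
Q_u\le u\,Q_1 .
\end{equation}
This is the Markov type inequality for the real line \cite{Bal92}.

\begin{lemma}\label{lem:close}
We have
\[
\frac1Z\sum_{\sigma}\sum_x\big(f(\sigma)-F(\sigma,x)\big)^2\le\frac CD\,\EE_G(f),
\qquad Q_1\le\frac{Cn}D\,\EE_G(f).
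\]
\end{lemma}

\begin{proof}
The first bound follows from Jensen's inequality and $1/|\CC(\sigma,x)|\le2nD^{-t}$.

Next, fix $\eta=(\pi,x)$ and take independent uniform $\gamma,\gamma'\in\CC(\eta)$. Let $\mathcal D$ be the event that they share only $x$. Given either cycle, $\mathcal D$ fails with probability at most $1/4$. So the complement of $\mathcal D$ contributes at most $V(\eta)$ to $\E(f(\gamma\pi)-f(\gamma'\pi))^2=2V(\eta)$, and
\[
V(\eta)\le\E\big[\mathbf 1_{\mathcal D}\,(f(\gamma\pi)-f(\gamma'\pi))^2\big].
\]
Write $\gamma=(x,x_1,\dots,x_{t-1})$ and $\gamma'=(x,y_1,\dots,y_{t-1})$. On $\mathcal D$, the matching $\gamma'\pi$ is obtained from $\gamma\pi$ by the $(2t-1)$-cycle
\[
(x,y_1,\dots,y_{t-1},x_{t-1},\dots,x_1).
\]
This cycle and $\gamma\pi$ determine $\eta$, $\gamma$ and $\gamma'$. Its rate is $nD^{2-2t}$, and each pair $(\gamma,\gamma')$ has probability at most $4n^2D^{-2t}$. Hence
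\begin{equation}\label{eq:V}
\frac DZ\sum_\eta V(\eta)\le\frac{Cn}D\,\EE_G(f).
\end{equation}

Finally, let $\eta=(\pi,x)\to\eta'=(\pi',y)$ be a step with $y\ne x$. Take independent uniform $\gamma\in\CC(\eta)$ and $\gamma'\in\CC(\eta')$. The event $\mathcal D'$ that they have no column in common has probability at least $1/2$. Averaging the triangle inequality over $\mathcal D'$ gives
\[
\big(F(\eta)-F(\eta')\big)^2\le6V(\eta)+6V(\eta')+6\,\E\big[\mathbf 1_{\mathcal D'}\,(f(\gamma\pi)-f(\gamma'\pi'))^2\big].
\]
Write $\gamma'=(y,y_1,\dots,y_{t-1})$. On $\mathcal D'$, the matching $\gamma'\pi'$ is obtained from $\gamma\pi$ by the $2t$-cycle
\[
(x,y,y_1,\dots,y_{t-1},x_{t-1},\dots,x_1).
\]
This cycle has rate $nD^{1-2t}$, and together with $\gamma\pi$ it determines $\eta,\eta',\gamma,\gamma'$. Sum over all steps and divide by $Z$. The last term contributes at most $C(n/D)\EE_G(f)$, and \eqref{eq:V} bounds the other two.
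\end{proof}

\subsection{Canonical paths in windows}

We use the paths and the encoding of Jerrum and Sinclair \cite{JS89}. The additional observation is that $\ell$ consecutive steps of a path have a law dominated by that of $\ell$ steps of the hole walk. By \eqref{eq:type}, they then cost a factor $\ell$ instead of $\ell^2$.

\begin{proof}[Proof of Theorem~\ref{thm:row}]
\emph{Step 1: one cycle at a time.}
Let $\sigma,\sigma'$ be independent uniform perfect matchings. Given their union, $\sigma$ is a uniform point of a hypercube with one coordinate for each alternating cycle, and $\sigma'$ is the antipodal point. Every function $h$ on a hypercube satisfies Enflo's inequality
\[
\E\big(h(z)-h(-z)\big)^2=4\sum_{|I|\text{ odd}}\hat h(I)^2\le4\sum_I|I|\,\hat h(I)^2=\sum_i\E\big(h(z)-h(z^{\oplus i})\big)^2,
\]
where $z^{\oplus i}$ is $z$ with coordinate $i$ flipped.

For a column $x_0$ with $\sigma(x_0)\ne\sigma'(x_0)$, list the columns of its alternating cycle as $x_0,\dots,x_{m-1}$, with $\sigma'(x_h)=\sigma(x_{h+1})$. Let $\hat\sigma,\hat\sigma'$ be obtained by exchanging $\sigma$ and $\sigma'$ on this cycle. Then
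\begin{equation}\label{eq:enflo}
2\Var f\le\E\sum_{x_0}\frac1m\big(f(\sigma)-f(\hat\sigma)\big)^2 .
\end{equation}

Moving the hole along $x_0,\dots,x_{m-1}$ gives a trajectory
\[
\eta_0=(\sigma,x_0),\ \eta_1,\ \dots,\ \eta_{m-1}=(\hat\sigma,x_{m-1})
\]
of the hole walk. In $\eta_i$, the columns $x_0,\dots,x_{i-1}$ follow $\sigma'$, the hole $x_i$ carries $\sigma(x_0)$, and all other columns follow $\sigma$. The map $(\sigma,\sigma',x_0)\mapsto(\hat\sigma,\hat\sigma',x_{m-1})$ is an involution that reverses this trajectory.

Put $a_i=F(\eta_i)$. By \eqref{eq:enflo}, this symmetry and Lemma~\ref{lem:close},
\begin{equation}\label{eq:middle}
\Var f\le\frac CD\,\EE_G(f)+C\,\E\sum_{x_0}\frac{(a_{m-1}-a_0)^2}m .
\end{equation}

\emph{Step 2: windows.}
Choose a uniform residue modulo $\ell$, and cut $[0,m-1]$ at all integers with that residue. There are at most $m/\ell+2$ pieces. If one of them has length $u$, then $u\le\min\{\ell,m\}$, so the number of pieces is at most $3m/u$. A piece that touches neither endpoint has length $\ell$, and each such piece occurs with probability $1/\ell$. By Cauchy--Schwarz,
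\begin{equation}\label{eq:windows}
\begin{split}
\frac{(a_{m-1}-a_0)^2}m\le{}&\frac3{\ell^2}\sum_{1\le i\le m-2-\ell}(a_{i+\ell}-a_i)^2\\
&+\sum_{u=1}^{\min\{\ell,m-1\}}\frac3u\Big[(a_u-a_0)^2+(a_{m-1}-a_{m-1-u})^2\Big].
\end{split}
\end{equation}

\emph{Step 3: the law of a window.}
Fix a trajectory $\omega$ of $u\le\ell$ steps that starts at $(\pi,y_0)$ and has distinct holes $y_0,\dots,y_u$. The hole walk follows it with probability $D^{-u}$. Let
\[
S=\{(y_h,\pi(y_{h+1})):0\le h<u\}.
\]

Suppose first that $\omega=(\eta_0,\dots,\eta_u)$. Then $\sigma$ and $x_0$ are determined, and $S\subseteq\sigma'$. By Lemma~\ref{lem:extend}, this happens for at most $CZD^{-u}$ triples $(\sigma,\sigma',x_0)$. Dividing by $Z^2$ and summing over $\omega$, we get
\begin{equation}\label{eq:initial}
\E\sum_{x_0:\,m>u}(a_u-a_0)^2\le\frac CD\,Q_u .
\end{equation}
By the symmetry in Step 1, the same bound holds for the final windows.

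Now suppose that $u=\ell$ and $\omega=(\eta_i,\dots,\eta_{i+\ell})$ with $i\ge1$. Put $s=\pi(y_0)=\sigma(x_0)$ and $s'=\sigma(x_i)$. Define a bijection $\rho$ by
\[
\rho(x_0)=s',\qquad \rho=\sigma\text{ on }x_1,\dots,x_{i-1},\qquad \rho=\sigma'\text{ elsewhere}.
\]
Then $\rho$ is counted by $Z(S\cup\{(x_0,s')\})$. Since $(x_0,s)$ and $(y_0,s')$ are edges of $G$, there are at most $D^2$ choices for $(x_0,s')$.

The data $(\omega,x_0,\rho)$ determine $(\sigma,\sigma',x_0,i)$. Indeed, $x_{i-1}=\pi^{-1}(s')$, and $x_{h-1}=\pi^{-1}(\rho(x_h))$ until $x_0$ is reached. Once these columns are known, both matchings can be read off from $\pi$ and $\rho$.

By Lemma~\ref{lem:extend}, the window $\omega$ therefore occurs for at most $D^2\cdot CZD^{-\ell-1}$ tuples $(\sigma,\sigma',x_0,i)$. Hence
\begin{equation}\label{eq:interior}
\E\sum_{x_0}\ \sum_{1\le i\le m-2-\ell}(a_{i+\ell}-a_i)^2\le C\,Q_\ell .
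\end{equation}

\emph{Step 4: conclusion.}
Combine \eqref{eq:middle}--\eqref{eq:interior} with \eqref{eq:type} and Lemma~\ref{lem:close}:
\[
\Var f\le\frac CD\,\EE_G(f)+C\Big(\frac1\ell+\frac\ell D\Big)Q_1\le\frac{Cn}{D^{3/2}}\,\EE_G(f).\qedhere
\]
\end{proof}

\section{From Rows to Rectangles}

\subsection{The dependency criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $H=\sum_iH_i$, where $H_i$ contains the moves in row $i$, and put $g_\gamma=w_\gamma\nabla_\gamma f$. Then
\[
\E(Hf)^2=\sum_i\E(H_if)^2+\E\sum_{\gamma,\delta\text{ in different rows}}g_\gamma g_\delta .
\]

Call a triple $(L,\gamma,\delta)$ \emph{compatible} if the two moves lie in different rows and claim disjoint sets of edges. In that case the moves commute. The triple $(\gamma L,\gamma^{-1},\delta)$ is also compatible, because $\gamma^{-1}$ claims edges used by $L$, while $\delta$ claims edges of $R(L)$. The same holds with the two moves exchanged. Averaging over the four corners $L,\gamma L,\delta L,\gamma\delta L$ gives
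\[
\E\sum_{\text{compatible}}g_\gamma g_\delta=\frac14\,\E\sum_{\text{compatible}}w_\gamma w_\delta\big(f(\gamma\delta L)-f(\gamma L)-f(\delta L)+f(L)\big)^2\ge0 .
\]

The remaining pairs contribute $-g^\top M_Lg$. This is at least $-\kappa\sum_\gamma w_\gamma(\nabla_\gamma f)^2$ for $L\notin\BB$, and at least $-4\Lambda^2\norm f_\infty^2$ for every $L$. So its expectation is at least $-2\kappa\,\EE(f)-4\Lambda^2\mu(\BB)\norm f_\infty^2$.

Finally, fix all rows except row $i$. If the resulting row chain has gap at least $\alpha$, then $H_i^2\succeq\alpha H_i$ on this fibre. Otherwise the whole fibre lies in $\BB$, and the Dirichlet form of $H_i$ on it is at most $2(\Lambda/k)\norm f_\infty^2$. Therefore
\[
\sum_i\E(H_if)^2\ge\alpha\,\EE(f)-2\alpha\Lambda\,\mu(\BB)\norm f_\infty^2 .
\]
Adding the three bounds proves the theorem.
\end{proof}

\subsection{The dependency matrix}

\begin{proof}[Proof of Lemma~\ref{lem:dependency}]
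We first bound the rates at which edges are claimed. In row $i$, claiming $e=(x,s)$ means using the arc $x\to y$, where $y=\pi_i^{-1}(s)$. Let $W$ be the random walk matrix of $G_i(L)^{\pi_i}$. By Lemma~\ref{lem:walks}, at most $jD^{j-1}W^{j-1}(y,x)\le2jD^{j-1}/n$ of the $j$-cycles use this arc. Thus
\begin{equation}\label{eq:one}
\sum_{\gamma\text{ in row }i:\ e\in N(\gamma)}w_\gamma\le C .
\end{equation}

Let $e'=(x',s')$ be a second edge, and put $y'=\pi_i^{-1}(s')$. The $j$-cycles in row $i$ that claim both $e$ and $e'$ have total rate at most
\[
j\,\frac nD\sum_{u+v=j-2}W^u(y,x')\,W^v(y',x).
\]
By Lemma~\ref{lem:walks}, the terms with $u,v\ge1$ contribute $O(D^{-2})$. The term $u=0$ vanishes unless $\pi_i(x')=s$. This holds for at most one row, where the term contributes $O(1/D)$. The term $v=0$ is symmetric. Summing over all rows,
\begin{equation}\label{eq:two}
\sum_{\gamma:\ e,e'\in N(\gamma)}w_\gamma\le C\Big(\frac n{D^2}+\frac1D\Big)\le C .
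\end{equation}

Now let $g$ be any vector indexed by the moves. Put
\[
m_{\gamma\delta}=|N(\gamma)\cap N(\delta)|,\qquad \Phi_{i,e}=\sum_{\gamma\text{ in row }i:\ e\in N(\gamma)}g_\gamma .
\]
Since $\mathbf 1[m\ge1]=m-(m-1)_+$,
\[
g^\top M_Lg=-\sum_e\Big(\sum_i\Phi_{i,e}\Big)^2+\sum_{i,e}\Phi_{i,e}^2+\sum_{\gamma,\delta\text{ in different rows}}(m_{\gamma\delta}-1)_+\,g_\gamma g_\delta .
\]
The first term is nonpositive; this is the line graph bound of \cite[Section 5.3]{CCCYZ25}. Each move claims at most $2t$ edges, so Cauchy--Schwarz and \eqref{eq:one} bound the second term by $C\sum_\gamma g_\gamma^2/w_\gamma$. For the third term, use
\[
(m-1)_+\le\binom m2,\qquad 2|g_\gamma g_\delta|\le g_\gamma^2\frac{w_\delta}{w_\gamma}+g_\delta^2\frac{w_\gamma}{w_\delta}.
\]
Then \eqref{eq:two} bounds it by $C\sum_\gamma g_\gamma^2/w_\gamma$ as well.
\end{proof}

\subsection{The a priori inequality}

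\begin{proof}[Proof of Lemma~\ref{lem:crude}]
We show by induction on $k$ that
\[
\Var_{\mu_k}f\le\Gamma_k\big(\EE_k(f)+\beta\norm f_\infty^2\big),\qquad\Gamma_k=\prod_{j=1}^kn^{10n/(n-j+1)}\le e^{20n\log^2n},
\]
where $\EE_k$ is the Dirichlet form on $\Omega_k$. The case $k=0$ is trivial.

Put $\xi=n^{n/D}\ge n$ and $Y=\EE_k(f)+\beta\norm f_\infty^2$. For $L\in\Omega_{k-1}$, let $g(L)$ be the average of $f(L,\pi)$ over all possible last rows $\pi$. Let $U=\E_{\mu_k}(f(L,\pi)-g(L))^2$.

For large $C_0$, the row gap in Theorem~\ref{thm:row} is at least $1$. Together with Lemma~\ref{lem:bad}, this gives $U\le Y$. By \eqref{eq:per}, the marginal of $\mu_k$ on $\Omega_{k-1}$ is at most $\xi^2\mu_{k-1}$. Hence
\begin{equation}\label{eq:split}
\Var_{\mu_k}f\le Y+\xi^2\,\Var_{\mu_{k-1}}g .
\end{equation}

Let $\gamma$ be a move of $L\in\Omega_{k-1}$, and let $\mathcal A$ be the set of perfect matchings of $R(L)\setminus N(\gamma)$. The graph $R(L)$ splits into $D$ perfect matchings, and at most $2t$ of them meet $N(\gamma)$. So \eqref{eq:per} gives
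\[
|\mathcal A|\ge\Big(\frac{D-2t}e\Big)^n\ge\xi^{-1}\Big(\frac De\Big)^n\ge\xi^{-3}\,\frac{|\Omega_k|}{|\Omega_{k-1}|}.
\]
For $\pi\in\mathcal A$, the cycle $\gamma$ is also a move of $(L,\pi)$, and its rate there is no smaller. Moreover,
\[
\big(g(L)-g(\gamma L)\big)^2\le\frac3{|\mathcal A|}\sum_{\pi\in\mathcal A}\Big[\big(f(L,\pi)-g(L)\big)^2+\big(\nabla_\gamma f(L,\pi)\big)^2+\big(f(\gamma L,\pi)-g(\gamma L)\big)^2\Big].
\]
Multiply by the rate of $\gamma$, sum over $\gamma$, and average over $L$. The total rate is at most $\Lambda$, and by reversibility the first and third terms obey the same bound. We obtain
\[
\EE_{k-1}(g)\le3\xi^3\big(\Lambda U+\EE_k(f)\big)\le\xi^7Y .
\]
Since $\norm g_\infty\le\norm f_\infty$, the induction hypothesis and \eqref{eq:split} give
\[
\Var_{\mu_k}f\le Y+\xi^2\,\Gamma_{k-1}(\xi^7+1)Y\le\xi^{10}\,\Gamma_{k-1}Y=\Gamma_kY.\qedhere
\]
\end{proof}

\section{Application to Counting}

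Let $z(L)=\per(R(L))$ be the number of ways to add a row to $L$. Then $|\Omega_{k+1}|=|\Omega_k|\,\E_{\mu_k}z$. We show that this expectation can be estimated by sampling.

\begin{lemma}\label{lem:moment}
For $1\le k\le n-C_0n^{2/3}$ we have $\E_{\mu_k}z^2\le2(\E_{\mu_k}z)^2$.
\end{lemma}

\begin{proof}
Let $L\notin\BB$, and let $\gamma$ be a move of length $j$. Then $R(\gamma L)=(R(L)\setminus N(\gamma))\cup B$, where $B$ is the set of $j$ edges released by $\gamma$. Define $Z(\cdot)$ with respect to the $(D-1)$-regular expander $R(L)$. By inclusion--exclusion,
\[
z(\gamma L)=\sum_{B'\subseteq B}\ \sum_{N'\subseteq N(\gamma)}(-1)^{|N'|}Z(B'\cup N').
\]
The empty term is $z(L)$. By Lemma~\ref{lem:extend}, each of the $2j$ terms with one pair has absolute value $(1+O(1/D))\,z(L)/D$, and half of them have each sign. The $O(1)$ remaining terms are $O(z(L)/D^2)$. Hence $|\nabla_\gamma z(L)|\le Cz(L)/D^2$.

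By Lemma~\ref{lem:walks}, each row of $L$ has at most $2D^j$ cycles of length $j$. So the total rate at $L$ is $O(n^2D)$, and
\[
\EE(z)\le Cn^2D^{-3}\,\E z^2+2\Lambda\beta\norm z_\infty^2 .
\]
By \eqref{eq:per}, $\norm z_\infty\le e^{2n^{1/3}\log n}\,\E z$. Theorem~\ref{thm:mixing} now gives
\[
\Var z\le\frac{Cn^3}{D^{9/2}}\,\E z^2+\frac14(\E z)^2 .
\]
The first coefficient is at most $1/4$ when $C_0$ is large, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We have $|\Omega_k|=n!\prod_{j=1}^{k-1}\E_{\mu_j}z$. By Lemma~\ref{lem:moment} and Chebyshev's inequality, the mean of $O(n^3/\varepsilon^2)$ independent samples estimates each factor within $1\pm\varepsilon/(10n)$, except with probability $1/(10n)$.

Draw the samples using Theorem~\ref{thm:sample}. Their total variation errors add up to $O(n^4\varepsilon^{-2}e^{-n})=o(1)$. Approximate each sampled value of $z$ within $1\pm\varepsilon/(10n)$ using the fully polynomial randomized approximation scheme for the permanent \cite{JSV04}, amplified so that all calls succeed with probability at least $9/10$. The product of the resulting estimates is within $1\pm\varepsilon$ of $|\Omega_k|$ with probability at least $3/4$.
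\end{proof}

\end{document}
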